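\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{introthm}{Theorem}

\newcommand{\sslash}{/\mkern-6mu/}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\KM}{\mathbf K}
\newcommand{\MM}{\mathbf M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\CH}{CH}
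\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\colim}{colim}

\title{Arithmetic fracture squares for motivic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide whether a nilpotent motivic space can always be recovered from its
rationalization and its motivic $p$-completions. It cannot: over a rational function
field over $\CC$, there is a simply connected motivic space with two nonzero homotopy
sheaves whose fracture square fails at every prime. In contrast, the square is
cartesian for every connected motivic group over every perfect field. We also disprove,
over $\CC$, Mattis's conjecture that the $p$-completion of a nilpotent motivic space is
connected.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a perfect field $k$ and a set of primes $P$, and put $R=\Z[P^{-1}]$.
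The $\infty$-topos of Nisnevich sheaves on smooth $k$-schemes carries an
$R$-localization $L_R^{\nis}$ \cite{AFH} and $p$-completions $L_p^{\nis}$ \cite{MatP}.
Mattis extended the fracture theorem of Bousfield and Kan \cite{BK} to a class of
$\infty$-topoi containing this one:

\begin{thm*}[Mattis, {\cite[Theorem 8.7]{MatF}}]
For a nilpotent pointed Nisnevich sheaf $X$, the map from $X$ to the pullback of
\[
L_R^{\nis}X\longrightarrow L_R^{\nis}\prod_{p\in P}L_p^{\nis}X
\longleftarrow\prod_{p\in P}L_p^{\nis}X
\]
is an equivalence.
\end{thm*}

Motivic spaces, i.e.\ $\A^1$-invariant sheaves, have their own $R$-localization $L_R$
and their own $p$-completion $L_p$. The latter inverts the maps which become
equivalences of motivic $S^1$-spectra modulo $p$ \cite{MatP}. Every motivic space $X$
thus has a \emph{motivic fracture square}
\begin{equation}\label{square}
\begin{tikzcd}
X\arrow[r]\arrow[d]&\prod_{p\in P}L_pX\arrow[d]\\
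L_RX\arrow[r]&L_R\prod_{p\in P}L_pX.
\end{tikzcd}
\end{equation}
Mattis conjectured that $L_pX$ is connected if $X$ is nilpotent, and showed that this
would imply $L_pX\simeq L_p^{\nis}X$ \cite[Introduction and Section 5]{MatP}.
Asok, Bachmann and Hopkins use arithmetic fracture in their comparison of algebraic and
topological vector bundles. They point out that difficulties with completion keep them
from asserting that the motivic square is cartesian in general \cite[Section 1.3]{ABH}.

Our main result is that the motivic fracture theorem is false, and that high
connectivity does not save it.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $r\ge2$, and let $k$ be the field of rational functions in $4r+1$ variables over
$\CC$. There is a pointed motivic space $X$ over $k$, with homotopy sheaves
concentrated in degrees $r$ and $4r-1$, such that \eqref{square} is not cartesian for
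any nonempty set of primes $P$.
\end{introthm}

The failure disappears after taking loops once:

\begin{introthm}[Theorem \ref{thm:groups}]\label{intro:groups}
Let $k$ be any perfect field and $G$ a connected group object in motivic spaces, for
example the loop space of a simply connected motivic space. Then the identity component
of $L_pG$ is $L_p^{\nis}G$, and \eqref{square} is cartesian for $G$.
\end{introthm}

The connectivity conjecture is false even for such groups:

\begin{introthm}[Theorem \ref{thm:disconnected}]\label{intro:disconnected}
Over $\CC$, the $p$-completion of the Eilenberg--MacLane space $K(\KM_3,2)$ of the third
Milnor $K$-sheaf is disconnected for every prime $p$.
\end{introthm}

The new components have the following origin. A $p$-adically convergent sum of algebraic
cycles need not vanish on any dense open subset. Its product with the coordinate of $\Gm$
gives a family parametrized by the telescope $I=\Gm[1/p]$. This telescope is
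$p$-equivalent to a point, so the family has to appear in the motivic completion.

For Theorem \ref{intro:main} we impose a multilinear equation on four such families. Its
solutions contain the boundary of a $4$-cube with edges $I$. We map a Berkovich
realization of the solution set to a Tits building, and deduce that this $3$-sphere is
nonzero in mod $p$ homology. The sphere then forces an extra class in the second homotopy
sheaf of the completion. The cycles are detected by Mumford's method of differential forms
\cite{Mum}. The realization is a variant of the Berkovich realization of motives (see
\cite{Vez}), in which we restrict the allowed residue fields.

The Nisnevich completions, and arguments that rely only on them, are not affected by these
examples. Our proof of Theorem \ref{intro:main} uses finite extensions of $k$, and we do
not know whether \eqref{square} can fail for a nilpotent motivic space over an
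algebraically closed field.

\subsection*{Notation}
\begin{center}
\begin{tabular}{l|l}
$\Shv(k)$ & Nisnevich sheaves of anima on smooth separated $k$-schemes\\
$\SH^{S^1}(k)$ & $\A^1$-invariant Nisnevich sheaves of spectra\\
$E\sslash p$, $\widehat E$ & the cofiber of $p$ on $E$, and $\lim_n E\sslash p^n$\\
$\KM_n$ & the $n$-th unramified Milnor $K$-sheaf\\
$\{f\}$ & the section of $\KM_1$ given by a unit $f$\\
$\Omega_pX$ & the fiber of the $p$-th power map $\Omega X\to\Omega X$
\end{tabular}
\end{center}
Smooth schemes are of finite type. Colimits, truncations, torsors and classifying spaces
are formed in $\Shv(k)$.

\section{Motivic \texorpdfstring{$p$}{p}-Equivalences}

Let $p$ be a prime. This section provides the $p$-equivalences on which all three
theorems rest.

\begin{defn}
A map $f$ in $\Shv(k)$ is a \emph{$p$-equivalence} if $\Sigma^\infty_+f\sslash p$ becomes
an equivalence in $\SH^{S^1}(k)$. The local objects for these maps are called
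\emph{$p$-complete}, and $L_p$ is the associated localization.
\end{defn}

A $p$-complete sheaf is $\A^1$-invariant, so on motivic spaces this is the functor of
\cite{MatP}. Products of two $p$-equivalences are $p$-equivalences, hence $L_p$ preserves
finite products. A map which is an $\Fp$-homology isomorphism on stalks is a
$p$-equivalence. By adjunction, $\Omega^\infty\widehat E$ is $p$-complete for
$E\in\SH^{S^1}(k)$.

We use the following theorems of Morel \cite{Mor05,Mor12}.
\begin{enumerate}[label=(M\arabic*)]
\item The $\A^1$-localization of sheaves of spectra preserves connectivity. Objects of
$\SH^{S^1}(k)$ have strictly $\A^1$-invariant homotopy sheaves. A section of such a sheaf
on a connected smooth scheme is zero if it is zero at the generic point.
\item For a pointed motivic space, the sheaves $\pi_n$ with $n\ge2$ are strictly
$\A^1$-invariant, and so is $\pi_1$ if it is abelian. A simply connected sheaf with
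strictly $\A^1$-invariant homotopy sheaves is a motivic space.
\item If $-1$ is a square in $k$, the $p$-th power map of $\Gm$ induces multiplication by
$p$ on $\Sigma^\infty\Gm\in\SH^{S^1}(k)$.
\end{enumerate}

\begin{lem}\label{lem:torsor}
Let $G$ be a connected group in $\Shv(k)$ and $Q\to D$ a $G$-torsor. If $D'\to D$ is a
$p$-equivalence, then so is $Q'=Q\times_DD'\to Q$.
\end{lem}
\begin{proof}
Let $\mathcal E$ be the fiberwise suspension spectrum modulo $p$ of $*\to BG$, an object
of the stabilization of $\Shv(k)_{/BG}$. If $f\colon D\to BG$ classifies $Q$ and
$q\colon D\to *$, then $\Sigma^\infty_+Q\sslash p=q_\sharp f^*\mathcal E$. The functor
$q_\sharp f^*$ is exact and preserves connectivity.

Since $BG$ is simply connected, $\pi_m\mathcal E$ is pulled back from an abelian sheaf
$M_m$ on smooth $k$-schemes, and $p^2M_m=0$. Hence $q_\sharp f^*\tau_{<n}\mathcal E$ has a
finite filtration, natural in $D$, with layers $\Sigma^\infty_+D\otimes\Sigma^mHM_m$. After
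$\A^1$-localization, $p$ is invertible on the cofiber of
$\Sigma^\infty_+D'\to\Sigma^\infty_+D$. Thus $D'\to D$ induces $\A^1$-equivalences on all
layers. It follows that the cofiber of
$\Sigma^\infty_+Q'\sslash p\to\Sigma^\infty_+Q\sslash p$ is $\A^1$-equivalent to an
$n$-connective sheaf for every $n$. Its $\A^1$-localization vanishes by (M1).
\end{proof}

Let $I$ be the colimit of $\Gm\to\Gm\to\cdots$ along the $p$-th power maps. It is pointed
by $1$ and receives a map from the first copy of $\Gm$.

\begin{lem}\label{lem:interval}
Suppose that $-1$ is a square in $k$.
\begin{enumerate}[label=(\arabic*)]
\item The map $I\to *$ is a $p$-equivalence.
\item Let $E\in\SH^{S^1}(k)$ be $1$-connective, $G=\Omega^\infty E$, and let
$b\colon T_+\wedge\Gm\to\Omega^\infty\widehat E$ be a pointed map, with $T$ smooth. There
are a $G$-torsor $Q_b\to T\times I$, a section over $T\times\Gm$, and a map
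$Q_b\to\Omega^\infty\widehat E$ which restricts to $b$ along this section. Over
$T\times\{1\}$ this map is $G\times T\to G\to\Omega^\infty\widehat E$.
\end{enumerate}
\end{lem}
\begin{proof}
By (M3) we have $\Sigma^\infty I\simeq(\Sigma^\infty\Gm)[1/p]$ in $\SH^{S^1}(k)$, which
gives (1). Let $E'$ be the cofiber of $E\to\widehat E$. As $p$ is invertible on $E'$, the
image of $b$ extends uniquely to a map $T_+\wedge I\to\Omega^\infty E'$. For $Q_b$ take the
pullback of the $G$-torsor $\Omega^\infty\widehat E\to\Omega^\infty E'$ along this
extension.
\end{proof}

The next lemma is our test for the fracture square.

\begin{lem}\label{lem:test}
If \eqref{square} is cartesian for a pointed motivic space $X$, then
$\Omega_pX\to\Omega_pL_pX$ is an equivalence for every $p\in P$. Moreover,
$\Omega_p\Omega^\infty E\simeq\Omega_p\Omega^\infty\widehat E$ for every sheaf of spectra
$E$.
\end{lem}
\begin{proof}
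The functor $\Omega_p$ is given by pointed maps out of the Moore space $S^1\cup_pe^2$, so
it preserves limits. It kills $R$-local sheaves by the definition of $R$-locality. It kills
$q$-complete sheaves for $q\ne p$, because the Moore space is $\mathbb F_q$-acyclic.
Applying it to \eqref{square} gives the first claim. The second follows from
$\Omega_p\Omega^\infty E=\Omega^{\infty}\Sigma^{-2}(E\sslash p)$.
\end{proof}

\section{Connectivity of \texorpdfstring{$p$}{p}-Completions}\label{sec:conn}

We now prove Theorem \ref{intro:disconnected}. First we fix some notation that will be
used again later.

For a noetherian essentially smooth scheme $S$ over a perfect field and an abelian sheaf
$\MM$, let $\widehat H^i(S;\MM)$ be the cohomology of the derived $p$-completion of
$R\Gamma_{\nis}(S;\MM)$. Let $\MM_*$ be $\KM_*$, or a direct sum of Weil restrictions of
$\KM_*$ along finite extensions of the base field. Its cohomology is computed by the
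Gersten complex \cite{Rost}. For a connected regular divisor $D\subset S$, completing the
localization triangle gives an exact sequence
\begin{equation}\label{eq:loc}
\widehat H^i(S;\MM_n)\longrightarrow\widehat H^i(S\setminus D;\MM_n)
\xrightarrow{\ \partial\ }\widehat H^i(D;\MM_{n-1}).
\end{equation}
Here $\partial(\{f\}y)=\ord_D(f)\,y|_D$ if $y$ is defined on $S$ and $f$ is a unit on
$S\setminus D$.

The Gersten complex of $\MM_n$, with any supports, lives in degrees $\le n$, and hence so
does its derived completion. Therefore restriction to an open subscheme is surjective on
$\widehat H^n(-;\MM_n)$. For the same reason $\widehat H^n(S;\KM_n)$ surjects naturally
onto $\lim_m\CH^n(S)/p^m$.

\begin{lem}\label{lem:totaro}
There are a smooth projective complex threefold $T$ and a class
$y\in\widehat H^2(T;\KM_2)$ which is nonzero on every dense open subset.
\end{lem}
\begin{proof}
Let $T$ be a very general principally polarized abelian threefold, $H=\CH^2(T)$, and
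$\widehat H=\lim_mH/p^m$. Totaro proved that $H/p$ is infinite \cite{Tot}. The
$p^m$-torsion of $H$ is finite \cite{CTSS}, so $p^mH/p^{m+1}H$ is infinite for every $m$.
Thus the complete metrizable group $\widehat H$ has no compact open subgroup.

Algebraically trivial cycles form a divisible subgroup of countable index in $H$. Hence the
image $H'$ of $H$ in $\widehat H$ is countable. Let $V\subset T$ be the complement of a
divisor. The kernel of the surjection $H\to\CH^2(V)$ is generated by finitely many curves
and the image of the Picard group of a resolution of the divisor. That Picard group is an
extension of a finitely generated group by a divisible one. So the kernel of
$\widehat H\to\lim_m\CH^2(V)/p^m$ is the closure of a finitely generated subgroup of $H'$.

There are countably many such closures, and each is compact. By Baire's theorem they do
not cover $\widehat H$. Let $y$ lift an element outside their union.
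\end{proof}

\begin{thm}\label{thm:disconnected}
Let $k=\CC$ and $G=K(\KM_3,2)$. Then $L_pG$ is not connected.
\end{thm}
\begin{proof}
Let $E=\Sigma^2H\KM_3$, take $T$ and $y$ from Lemma \ref{lem:totaro}, and put $b=\{s\}y$,
where $s$ is the coordinate of $\Gm$. By Lemmas \ref{lem:torsor} and \ref{lem:interval},
the map $G\times T\to Q_b$ is a $p$-equivalence. So $G\times T\to G\to L_pG$ extends to
$Q_b$. Its composite with $L_pG\to\Omega^\infty\widehat E$ is the map of Lemma
\ref{lem:interval}, by uniqueness of extensions to a $p$-complete target. In particular
$b\colon T\times\Gm\to\Omega^\infty\widehat E$ factors through $L_pG$.

If $L_pG$ were connected, $b$ would vanish on a dense open $U\subset T\times\Gm$. Remove
from $T\times\A^1$ the closure of $(T\times\Gm)\setminus U$. What remains meets
$T\times\{0\}$ in a dense open subset $V$. Taking the residue along $V$ gives $y|_V=0$, a
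contradiction.
\end{proof}

\section{Fracture Squares for Motivic Groups}

Let $k$ be any perfect field. In this section we compute the $p$-completion of a connected
group and deduce Theorem \ref{intro:groups}. A sheaf of groups is \emph{uniquely
$p$-divisible} if its $p$-th power map is bijective.

\begin{lem}\label{lem:discrete}
If $\Pi$ is a uniquely $p$-divisible sheaf of groups, then $L_p\Pi$ is $0$-truncated and
uniquely $p$-divisible.
\end{lem}
\begin{proof}
As $L_p$ preserves finite products, $L_p\Pi$ is a group object whose $p$-th power map is an
equivalence. For smooth $U$, each component of $(L_p\Pi)(U)$ is therefore a simple anima
with uniquely $p$-divisible homotopy groups, and so is $\Fp$-acyclic. It is also local for
$\Fp$-homology isomorphisms, since the product of such a map with $U$ is a
$p$-equivalence. Hence it is contractible.
\end{proof}

\begin{prop}\label{prop:groups}
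If $G$ is a connected group in motivic spaces, then $\tau_{\ge1}L_pG\simeq L_p^{\nis}G$.
\end{prop}
\begin{proof}
Put $H=\Omega L_p^{\nis}BG$ and $H^\circ=\tau_{\ge1}H$. By \cite[Corollary 3.18,
Proposition 3.20 and Theorem 3.27]{MatP}, the sheaf $H$ is the limit of a tower starting
with $*$, in which each stage is the fiber of a map from the previous one to
$\Omega^\infty(\Sigma^nH\pi_nBG)^\wedge$. The sheaves $\pi_nBG$ are strictly
$\A^1$-invariant by (M2), so $H$ is $p$-complete.

Apply Mattis's theorem to $BG$ and the ring $R'=\Z[1/p]$. It identifies
$H/G=\fib(BG\to L_p^{\nis}BG)$ with the fiber of
$L_{R'}^{\nis}BG\to L_{R'}^{\nis}L_p^{\nis}BG$. Both sources are simply connected, so
$\pi_0H\cong\pi_1L_{R'}^{\nis}L_p^{\nis}BG$ is uniquely $p$-divisible. Also, $H/G$ is
$R'$-local. Thus the stalks of $G\to H^\circ$ are maps of connected simple anima with
uniquely $p$-divisible relative homotopy groups, hence $\Fp$-homology isomorphisms. Discrete
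sheaves are $L_p^{\nis}$-local, so $H^\circ=\fib(H\to\pi_0H)$ is $L_p^{\nis}$-local too.
This shows $H^\circ=L_p^{\nis}G$.

Define subgroups $\Pi_\alpha$ of $\Pi_0=\pi_0H$ by
$\Pi_{\alpha+1}=\ker(\Pi_\alpha\to L_p\Pi_\alpha)$, taking intersections at limit ordinals.
Let $H_\alpha\subset H$ be the preimage of $\Pi_\alpha$. By induction and Lemma
\ref{lem:discrete}, each $\Pi_\alpha$ is uniquely $p$-divisible and
$H_{\alpha+1}=\fib(H_\alpha\to L_p\Pi_\alpha)$. So each $H_\alpha$ is $p$-complete.

The sequence stabilizes at some $\alpha$. Then the unit $\Pi_\alpha\to L_p\Pi_\alpha$ is
trivial, which forces $L_p\Pi_\alpha=*$. Lemma \ref{lem:torsor}, applied to the
$H^\circ$-torsor $H_\alpha\to\Pi_\alpha$, shows that $H^\circ\to H_\alpha$ is a
$p$-equivalence. Therefore $L_pG=H_\alpha$.
\end{proof}

\begin{thm}\label{thm:groups}
The square \eqref{square} is cartesian for every connected group $G$ in motivic spaces.
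\end{thm}
\begin{proof}
We first show that $L_RH=L_R^{\nis}H$ for every group $H$ in motivic spaces. Put
$H^\circ=\tau_{\ge1}H$. By \cite[Section 3]{MatF}, the group $L_R^{\nis}H$ has the same
$\pi_0$ as $H$, and its identity component $L_R^{\nis}H^\circ$ has homotopy sheaves
$\pi_nH\otimes R$. We obtain fiber sequences
\[
H\to\pi_0H\to BH^\circ,\qquad L_R^{\nis}H\to\pi_0H\to BL_R^{\nis}H^\circ,
\]
whose bases are connected, and are $\A^1$-invariant by (M2). The first shows that $\pi_0H$
is $\A^1$-invariant. The second then shows that $L_R^{\nis}H$ is $\A^1$-invariant, as
required.

Apply this to $G$ and to $H=\prod_{p\in P}L_pG$. The square \eqref{square} factors as
\[
\begin{tikzcd}
G\arrow[r]\arrow[d]&\tau_{\ge1}H\arrow[r]\arrow[d]&H\arrow[d]\\
L_R^{\nis}G\arrow[r]&L_R^{\nis}\tau_{\ge1}H\arrow[r]&L_R^{\nis}H.
\end{tikzcd}
\]
The right square is cartesian because $H\to L_R^{\nis}H$ is an isomorphism on $\pi_0$.
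Proposition \ref{prop:groups} and \cite[Lemma 4.1]{MatF} give
$\tau_{\ge1}H\simeq\tau_{\ge1}\prod_pL_p^{\nis}G$. So the left square is cartesian by
\cite[Theorem 8.7]{MatF}.
\end{proof}

\section{Germs of Completed Cycles}

The rest of the paper is devoted to Theorem \ref{intro:main}. Fix $r\ge2$ and put
$k_0=\CC(t_1,\dots,t_{4r})$. In this section we construct four completed cycles whose
products we can control. The geometric input is proved in Appendix \ref{sec:cycles}.

\begin{prop}\label{prop:cycles}
There are $r$-dimensional abelian varieties $T_1,\dots,T_4$ over $k_0$, with product $T$,
finite extensions $k_{i,j}/k_0$ and points $e_{i,j}\in T_i(k_{i,j})$ for $1\le i\le4$ and
$j\in\N$, with the following properties. For $\mathbf j=(j_1,\dots,j_4)$, the ring
$k_{0,\mathbf j}=\bigotimes_ik_{i,j_i}$ is a field, and there are homomorphisms
\[
\mu_{i,j}\colon\CH^r(T_{k_{i,j}})\to\Z,\qquad
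\mu_{0,\mathbf j}\colon\CH^{4r}(T_{k_{0,\mathbf j}})\to\Z
\]
such that:
\begin{enumerate}[label=(\arabic*)]
\item $\mu_{i,j}(\mathrm{pr}_i^*e_{i,j})=1$;
\item $\mu_{0,\mathbf j}(c_1c_2c_3c_4)=\prod_i\mu_{i,j_i}(c_i)$ for
$c_i\in\CH^r(T_{k_{i,j_i}})$;
\item for each dense open $V\subset T$ there is a $J$ such that these homomorphisms factor
through the Chow groups of $V$ whenever $j\ge J$, respectively $j_1,\dots,j_4\ge J$.
\end{enumerate}
\end{prop}

For $0\le i\le4$, let $\MM_{i,n}$ be the sheaf
$S\mapsto\bigoplus_j\KM_n(S_{k_{i,j}})$ on essentially smooth $k_0$-schemes. For $i=0$ the
sum runs over $\N^4$. Put $r_0=4r$ and $r_1=\dots=r_4=r$, and define
\[
h_i^n(S)=\widehat H^{r_i}(S;\MM_{i,r_i+n}).
\]
There are products $\prod_{i=1}^4h_i^{n_i}\to h_0^{n_1+\dots+n_4}$.

\begin{defn}
For a finitely generated field extension $\kappa/k_0$, put
\[
B_i(\kappa)=\Q\otimes\colim_S h_i^0(S),
\]
where $S$ runs over the smooth $k_0$-varieties with function field $\kappa$. We extend
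$B_i$ to all field extensions by filtered colimits. If $S$ is smooth over $k_0$, $w\in S$
and $y\in h_i^0(S)$, then restriction to a smooth open part of $\overline{\{w\}}$ defines
the \emph{germ} $y(w)\in B_i(\kappa(w))$.
\end{defn}

A class that comes from uncompleted cohomology is a finite sum of cycles of positive
codimension, so all its germs vanish.

\begin{lem}\label{lem:germs}
\begin{enumerate}[label=(\arabic*)]
\item The map $B_i(\kappa)\to B_i(\kappa')$ is injective for every extension
$\kappa'/\kappa$. It is bijective if the extension is purely transcendental.
\item If $y(w)=0$, then $y(w')=0$ for every specialization $w'$ of $w$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) we may assume that both fields are finitely generated. If
$V\subset S\times\A^1$ is dense open, then $h_i^0(S)=h_i^0(S\times\A^1)$ surjects onto
$h_i^0(V)$. Moreover $V\to S$ has a section over a dense open subset. This settles
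$\kappa'=\kappa(u)$. For finite extensions, injectivity follows from the transfer.

For (2), choose a resolution of $\overline{\{w\}}$ and use (1) to reduce to the case that
$w$ is the generic point of a smooth variety. The sheaf associated with $h_i^0$ is a
homotopy sheaf of an object of $\SH^{S^1}(k_0)$. By (M1), a nonzero multiple of $y$ defines
the zero section of this sheaf. Hence all germs of $y$ vanish.
\end{proof}

Write $F=k_0(T)$. Let $y_i=\sum_jp^je_{i,j}\in h_i^0(T_i)$; we use the same name for its
pullbacks.

\begin{lem}\label{lem:lambda}
There are $\Q$-linear maps $\lambda_i\colon B_i(F)\to\Q_p$, for $1\le i\le4$, with
$\lambda_i(y_i)=1$ and the following property. If a finite sum
$\sum_sz_{1,s}z_{2,s}z_{3,s}z_{4,s}$ with $z_{i,s}\in B_i(F)$ vanishes in $B_0(F)$, then
$\sum_s\prod_i\lambda_i(z_{i,s})=0$.
\end{lem}
\begin{proof}
Let $V\subset T$ be dense open. For $j\ge J$, the homomorphism $\mu_{i,j}$ extends to a map
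$h_i^0(V)\to\Z_p$. These maps define $\nu_i\colon B_i(F)\to\mathcal S$, where $\mathcal S$
is the space of sequences in $\Q_p$ modulo finitely supported ones. Choose a $\Q_p$-linear
form $\lambda$ on $\mathcal S$ with $\lambda((p^j)_j)=1$, and put $\lambda_i=\lambda\nu_i$.

A relation as in the statement holds, after multiplication by a nonzero integer, on some
dense open $V$. Applying $\mu_{0,\mathbf j}$ gives
$\sum_s\prod_i\nu_i(z_{i,s})_{j_i}=0$ whenever all $j_i$ are large. A tensor product of
function spaces over a field embeds in the functions on the product set. So
$\sum_s\bigotimes_i\nu_i(z_{i,s})=0$ in $\mathcal S^{\otimes4}$, and we apply
$\lambda^{\otimes4}$.
\end{proof}

\section{Residues along Real Valuations}

From now on, $k=k_0(a)$ and $O=k_0[a]_{(a)}$. In this section we extend the residue map
\eqref{eq:loc} from divisors to arbitrary real valuations.

A \emph{model} is a regular, flat, separated $O$-scheme $\cU$ of finite type whose special
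fiber $\sum_\alpha m_\alpha D_\alpha$ has simple normal crossings support. Its components
$D_\alpha$ are smooth over $k_0$. Let $x\in h_i^1(\cU_k)$. Its residue along $D_\alpha$ is
defined away from the other components, and extends to a class
$\partial_\alpha x\in h_i^0(D_\alpha)$ by Section \ref{sec:conn}. By Lemma
\ref{lem:germs}, the germs of $\partial_\alpha x$ do not depend on the chosen extension.

A \emph{valued point} $z$ of a $k$-scheme is a point together with a real valuation $v_z$
on its residue field extending the $a$-adic valuation. Let $\kappa_z$ be the residue field
of this valuation. If a valued point $z$ of $\cU_k$ has a center $w\in\cU$, we put
\begin{equation}\label{eq:ell}
\ell(x,z)=\sum_{D_\alpha\ni w}v_z(D_\alpha)\otimes(\partial_\alpha x)(w)
\ \in\ \R\otimes_\Q B_i(\kappa_z).
\end{equation}
Here $v_z(D_\alpha)$ is the value of a local equation at $w$. Suppose that
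$x=x^0+\sum_s\{f_s\}u_s$, with $x^0\in h_i^1(\cU)$, $u_s\in h_i^0(\cU)$ and units $f_s$ on
$\cU_k$. Then $\partial_\alpha x=\sum_s\ord_{D_\alpha}(f_s)u_s$, and therefore
\begin{equation}\label{eq:symbols}
\ell(x,z)=\sum_sv_z(f_s)\otimes u_s(w).
\end{equation}

\begin{lem}\label{lem:local}
Let $D_1,\dots,D_n$ be the components through a point $w$ of the special fiber, with local
equations $f_1,\dots,f_n$. On an \'etale neighborhood $\mathcal V$ of $w$ we can write
$x=x^0+\sum_\alpha\{f_\alpha\}u_\alpha$, with $x^0\in h_i^1(\mathcal V)$ and
$u_\alpha\in h_i^0(\mathcal V)$.
\end{lem}
\begin{proof}
Shrink $\cU$ so that it has no other components and the $f_\alpha$ are global equations.
Suppose that $x$ is defined on the complement of $D_1\cup\dots\cup D_m$. Extend its residue
along $D_m$ to a class $u\in h_i^0(D_m)$.

Since $D_m$ is smooth over $k_0$, there are an \'etale neighborhood $\mathcal V$ of $w$ and
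a $k_0$-morphism $q\colon\mathcal V\to D_m$ extending the projection
$\mathcal V\times_{\cU}D_m\to D_m$. Indeed, lift local \'etale coordinates $D_m\to\A^d$ to
$\cU$, and take a suitable open part of $\cU\times_{\A^d}D_m$. The class $x-\{f_m\}q^*u$ has
no residue along $D_m$. By \eqref{eq:loc} it extends to the complement of
$D_1\cup\dots\cup D_{m-1}$. We conclude by descending induction on $m$.
\end{proof}

\begin{lem}\label{lem:natural}
Let $g\colon\cU'\to\cU$ be an $O$-morphism of models, and $z'$ a valued point with a center
on $\cU'$. Then $\ell(g^*x,z')$ is the image of $\ell(x,gz')$.
\end{lem}
\begin{proof}
For \'etale $g$ this is immediate from \eqref{eq:ell}. Valued points lift to \'etale
neighborhoods of their centers, and $B_i$ takes field extensions to injections. So we may
replace $\cU$ by an \'etale neighborhood as in Lemma \ref{lem:local}, and $\cU'$ by its base
change. Both sides are then computed by \eqref{eq:symbols}.
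\end{proof}

\begin{lem}\label{lem:det}
Let $x_i\in h_i^1(\cU_k)$, for $1\le i\le4$, satisfy $\{-a\}x_1x_2x_3x_4=0$ in
$h_0^5(\cU_k)$. If $D_0,\dots,D_4$ are distinct components through $w$, then
\[
\sum_{\pi}\sgn(\pi)\,m_{\pi(0)}\prod_{i=1}^4(\partial_{\pi(i)}x_i)(w)=0
\quad\text{in }B_0(\kappa(w)),
\]
where $\pi$ runs over the permutations of $\{0,\dots,4\}$.
\end{lem}
\begin{proof}
We may work \'etale locally and write each $x_i$ as in Lemma \ref{lem:local}. Also
$\{-a\}=\{\epsilon\}+\sum_\alpha m_\alpha\{f_\alpha\}$ for a unit $\epsilon$. Expand the
product, and take the iterated residue along $D_0,\dots,D_4$, away from all other
components. Each term contains at most five symbols $\{f_\alpha\}$. It contributes only if
it contains each of $\{f_0\},\dots,\{f_4\}$. Since these symbols anticommute, the result is
the displayed alternating sum, up to an overall sign. That sum thus vanishes at the generic
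points of $D_0\cap\dots\cap D_4$. It vanishes at $w$ by Lemma \ref{lem:germs}.
\end{proof}

\section{A Berkovich Realization}

In this section we turn the residues into a cohomology class with coefficients in $\Fp$.

\begin{defn}
An extension $\kappa/F$ is \emph{neutral} if $B_i(F)\to B_i(\kappa)$ is bijective for
$1\le i\le4$. For a smooth $k$-scheme $U$, let $U^{\an}$ be the Berkovich space of
$U\otimes_kF((a))$, and let $\rho(U)\subset U^{\an}$ be the subspace of points $z$ for which
$\kappa_z$ is neutral.
\end{defn}

We regard the points of $U^{\an}$ as the valued points of $U\times_kT_k$ which lie over the
$a$-adic valuation of $k(T)=F(a)$. By Lemma \ref{lem:germs}, neutral extensions are closed
under subextensions and purely transcendental extensions. In particular $\rho$ is a
functor. We extend $\lambda_i$ to $B_i(\kappa)$ for neutral $\kappa$.

\begin{lem}\label{lem:realization}
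The functor $U\mapsto\operatorname{Sing}\rho(U)$ sends Nisnevich distinguished squares to
pushouts of anima, and the projections $U\times\A^1\to U$ to equivalences.
\end{lem}
\begin{proof}
Let $V\to U$ be \'etale and an isomorphism over a closed subscheme $S\subset U$. The map
$V^{\an}\to U^{\an}$ is a local isomorphism at each point over $S^{\an}$, since it preserves
the completed residue field there \cite[Theorem 3.4.1]{Ber93}. The space $U^{\an}$ is
paracompact. So the section over the closed subset $S^{\an}$ extends to an open immersion
$\mathcal N\to V^{\an}$, for some open neighborhood $\mathcal N$ of $S^{\an}$. Both $U^{\an}$
and $V^{\an}$ are covered by $\mathcal N$ and the complement of $S^{\an}$, and the two
intersections agree. Restricting these open covers to $\rho$ gives the first claim.

Let $s$ be the coordinate on $\A^1$. For $z\in(U\times\A^1)^{\an}$ and $\varepsilon\ge0$,
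define a point $z_\varepsilon$ by
\[
|f(z_\varepsilon)|=\max_n\left|\frac{\partial_s^nf}{n!}(z)\right|\varepsilon^n.
\]
This is continuous in $(z,\varepsilon)$. The residue field of $z_\varepsilon$ embeds in
$\kappa_z(u)$, so it is neutral if $\kappa_z$ is. Let $\bar z$ be the projection of $z$ to
the zero section. Then $z_\varepsilon=\bar z_\varepsilon$ for $\varepsilon=|s(z)|$. Following
$z_\varepsilon$ up to this radius and $\bar z_\varepsilon$ back down deforms
$\rho(U\times\A^1)$ onto $\rho(U)$.
\end{proof}

Hence $\rho$ extends to a colimit-preserving functor from $\Shv(k)$ to anima. Its right
adjoint sends $K(\Fp,3)$ to the sheaf
\[
Y(U)=\Map(\rho(U),K(\Fp,3)).
\]
This sheaf is $p$-complete, being $\Omega^\infty$ of an $\A^1$-invariant sheaf of
$H\Fp$-modules.

Let $C$ be the following presheaf of sets on smooth affine $k$-schemes:
\[
C(U)=\Bigl\{x\in\prod_{i=1}^4h_i^1(U)\ \Big|\ \{-a\}x_1x_2x_3x_4=0\Bigr\}.
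\]
Let $C'\subset C$ consist of the tuples whose entries come from uncompleted cohomology.

We next describe a sphere in $C$. Let $\cF$ be the poset of nonempty proper faces of
$[0,1]^4$, so that $|\cF|\simeq S^3$, and let $o$ be the vertex $0$. For $\sigma\in\cF$,
define $\Gm^\sigma\subset\Gm^4$ by requiring $s_i=1$ if the $i$-th coordinate is $0$ on
$\sigma$, and $s_i=a$ if it is $1$ on $\sigma$. Choose dense affine opens
$T_i^\circ\subset T_i$, base changed to $k$, with product $T^\circ$. Put
\[
\Gamma_\sigma=T^\circ\times\Gm^\sigma,\qquad\Gamma=\colim_{\sigma\in\cF}\Gamma_\sigma .
\]
Since $\{1\}=0$ and $\{-a\}\{a\}=0$, the tuple $(\{s_i\}y_i)_i$ defines compatible elements
$x_\sigma\in C(\Gamma_\sigma)$.

There is a path from $1$ to $a$ in $\Gm^{\an}$: take the discs around $1$ with radius
increasing from $0$ to $1$, and then the discs around $a$ with radius decreasing from $1$ to
$0$. Use the corresponding polydiscs over the $F((a))$-point of $T^\circ$ given by its
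generic point. This defines compatible continuous maps
$\gamma_\sigma\colon\sigma\to\rho(\Gamma_\sigma)$, as all residue fields that occur are purely
transcendental over $F$. Their homotopy colimit is a section
$\gamma\colon S^3\to\rho(\Gamma)$ of the projection $\rho(\Gamma)\to|\cF|$.

\begin{prop}\label{prop:class}
There is a map $\xi\colon C\to Y$ of presheaves on smooth affine schemes which is null on
$C'$, and such that the composite $S^3\xrightarrow{\gamma}\rho(\Gamma)\to K(\Fp,3)$ induced by
$\xi$ and the $x_\sigma$ is essential.
\end{prop}
\begin{proof}
\emph{Step 1: a vector attached to each point.}
Let $U$ be affine and $x\in C(U)$. For any compact subset of $U^{\an}$ there is a model
$\cU$ over $T_O$, with generic fiber $U\times T_k$, on which all points of the subset have a
center. To find it, rescale affine coordinates on $U$, take the closure in
$\A^N_O\times T_O$, and resolve singularities. For $z\in\rho(U)$ we can thus define
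\[
\ell_x(z)=\bigl(1\otimes1,\lambda_1\ell(x_1,z),\dots,\lambda_4\ell(x_4,z)\bigr)
\in\R\otimes_\Q\Q_p^5 .
\]
Two models can be compared by resolving the closure of a graph in their product. So Lemma
\ref{lem:natural} shows that $\ell_x$ is independent of the model and natural in $(U,x)$.

\emph{Step 2: maps to a Tits building.}
Let $\cT$ be the poset of nonzero proper subspaces of $\Q_p^5$, with the topology whose open
sets are the upward closed subsets. For a singular simplex
$\delta\colon\Delta^n\to\rho(U)$, call a continuous map $\theta\colon\Delta^n\to\cT$
\emph{admissible} if $\ell_x(\delta(u))\in\R\otimes\theta(u)$ for all $u$. Since $\ell_x$
never vanishes, the pointwise intersection of two admissible maps is admissible.

We claim that an admissible map exists. Choose a model for the image of $\delta$. For
$z\in\rho(U)$ with center $w$, let $\theta(z)$ be the span of the vectors
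\[
c_\alpha(w)=\bigl(m_\alpha,\lambda_1(\partial_\alpha x_1)(w),\dots,
\lambda_4(\partial_\alpha x_4)(w)\bigr),\qquad D_\alpha\ni w.
\]
These are defined because $\kappa(w)\subset\kappa_z$ is neutral. We have
$\sum_\alpha m_\alpha v_z(D_\alpha)=v_z(a)=1$, so
$\ell_x(z)=\sum_\alpha v_z(D_\alpha)\otimes c_\alpha(w)$ lies in $\R\otimes\theta(z)$. The
relation of Lemma \ref{lem:det} holds already in $B_0(F)$, by neutrality and Lemma
\ref{lem:germs}(1). By Lemma \ref{lem:lambda}, any five of the $c_\alpha(w)$ therefore have
determinant zero. So $\theta(z)$ is a proper subspace.

It remains to check continuity. Among the points having a center, those whose center lies in
$\overline{\{w\}}$ form an open set, by anticontinuity of the reduction map
\cite[Section 2.4]{Ber90}. Let $z'\in\rho(U)$ be such a point, with center $w'$. For
$D_\alpha\ni w$, the germ $(\partial_\alpha x_i)(w)$ comes from some $\beta\in B_i(F)$. Both $w$
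and $w'$ lie over the generic point of $T$. We may thus apply Lemma \ref{lem:germs}(2) to a
multiple of $\partial_\alpha x_i-\beta$, and find $c_\alpha(w')=c_\alpha(w)$. Hence
$\theta(z')\supset\theta(z)$, which proves the claim.

\emph{Step 3: coherence.}
Let $S(U,x)$ be the bisimplicial set whose $(n,m)$-simplices consist of an $n$-simplex
$\delta$ of $\rho(U)$ and a chain $\theta_0\subset\dots\subset\theta_m$ of admissible maps. Let
$\cT^{[m]}$ be the poset of chains of length $m$ in $\cT$. There are maps
\[
\operatorname{Sing}\rho(U)\longleftarrow S(U,x)\longrightarrow
\operatorname{Sing}\cT^{[\bullet]},
\]
strictly natural in $(U,x)$. The left one is a weak equivalence, because the admissible maps
for a fixed $\delta$ form a nonempty cofiltered poset. Each diagonal $\cT\to\cT^{[m]}$ is a
homotopy equivalence. So the right-hand term is equivalent to $\operatorname{Sing}\cT$, and
hence to the nerve $|\cT|$ by McCord's theorem \cite{McC}. In this way every class in
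$H^3(|\cT|;\Fp)$ defines a map $\xi\colon C\to Y$.

For $x\in C'(U)$ all germs of residues vanish. The constant map with value
$\Q_p\cdot(1,0,0,0,0)$ is then admissible, naturally in $(U,x)$. Thus $\xi$ is null on $C'$.

\emph{Step 4: the sphere.}
By \eqref{eq:symbols}, at a point $z$ in the image of $\gamma_\sigma$ we have
\[
\ell_{x_\sigma}(z)=(1,v_z(s_1),\dots,v_z(s_4))\in\R^5\subset\R\otimes_\Q\Q_p^5 .
\]
Let $\iota\colon\cF\to\cT$ send a face to the span of the vectors $(1,e)$, with $e$ a vertex
of the face. Sending $u\in\partial[0,1]^4$ to $\iota$ of the smallest face containing $u$
gives admissible maps for all simplices of all $\gamma_\sigma$, compatibly. So the composite
$S^3\to\rho(\Gamma)\to|\cT|$ is $|\iota|$. This is a simplicial embedding of a $3$-sphere into
a $3$-dimensional simplicial complex, and is therefore nonzero on $H_3(-;\Fp)$. Choose the
class in Step 3 to be nonzero on it.
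\end{proof}

\section{Failure of the Motivic Fracture Square}

We can now define the motivic space of Theorem \ref{intro:main} and finish the proof. Over
$k$, put
\[
E_i=\Sigma^rH\MM_{i,r+1}\quad(1\le i\le4),\qquad E_0=\Sigma^{4r}H\MM_{0,4r+5}.
\]
Write $G=\prod_{i=1}^4\Omega^\infty E_i$, which is simply connected, and
$Z_i=\Omega^\infty\widehat E_i$. The multilinear map of sheaves
$(x_1,\dots,x_4)\mapsto\{-a\}x_1x_2x_3x_4$ induces compatible maps $G\to\Omega^\infty E_0$ and
$m\colon\prod_{i=1}^4Z_i\to Z_0$.

\begin{defn}
Let $X=\fib(G\to\Omega^\infty E_0)$ and $Z=\fib(m)$.
\end{defn}

The motivic space $X$ does not depend on $p$, and its homotopy sheaves lie in degrees $r$ and
$4r-1$. The sheaf $Z$ is $p$-complete. By Lemma \ref{lem:test}, the map $X\to Z$ induces an
equivalence
\begin{equation}\label{eq:modp}
\Omega_pX\simeq\Omega_pZ.
\end{equation}
On affine schemes there is an evident map $Z\to C$, which sends $X$ into $C'$. Sheaves are
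determined by their restriction to affine schemes \cite[Section 3.3]{AHW}. So Proposition
\ref{prop:class} gives a map $\xi\colon Z\to Y$ which is null on $X$.

Define $I^\sigma$ in the same way as $\Gm^\sigma$. Put $\Lambda_\sigma=T^\circ\times I^\sigma$
and $\Lambda=\colim_{\cF}\Lambda_\sigma$.

\begin{lem}\label{lem:family}
There are maps $\Lambda\leftarrow Q\to Z$ with the following properties, where
$Q_\sigma=Q\times_\Lambda\Lambda_\sigma$.
\begin{enumerate}[label=(\arabic*)]
\item For $\sigma\subset\tau$, the map $Q_\sigma\to Q_\tau$ is a $p$-equivalence.
\item The map $\Gamma\to\Lambda$ lifts to $Q$, and the composites $\Gamma_\sigma\to Z\to C$ are
the elements $x_\sigma$.
\item There is a pointed $p$-equivalence $X\to X'$ over $Z$ such that $Q_o=X'\times T^\circ$.
The map $Q_o\to Z$ factors through the projection to $X'$, and the lift in (2) is given on
$\Gamma_o=T^\circ$ by the base point of $X'$.
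\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:interval} to $b_i=\{s_i\}y_i$. This gives
$\Omega^\infty E_i$-torsors $Q_i\to T_i^\circ\times I$, with maps $Q_i\to Z_i$ and sections
over $T_i^\circ\times\Gm$. Let $Q'\to\Lambda$ be the pullback of the $G$-torsor $\prod_iQ_i$.

Let $\overline Z_i$ be defined like $Z_i$, using the cokernel of
$\{a\}\colon\MM_{i,r}\to\MM_{i,r+1}$. Since $\{-a\}\{a\}=0$, the map $m$ factors through
$\overline Z_1\wedge\dots\wedge\overline Z_4$. The composite
$T_i^\circ\times\{1,a\}\to Q_i\to\overline Z_i$ is null. Choose a nullhomotopy which is the
tautological one over $1$. Let $\partial Q\to\prod_iQ_i$ be the pushout product of the four maps
$T_i^\circ\times\{1,a\}\to Q_i$. Its cofiber is the smash product of their cofibers, so we
obtain a nullhomotopy of $m$ on $\partial Q$.

There are maps $\partial Q\to Q'\to\Lambda$. Over each face, both $\partial Q$ and $Q'$ are
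given by torsors under simply connected groups. Hence both maps are equivalences after
applying $\tau_{\le1}$. The induced nullhomotopy of $\partial Q\to\tau_{\le1}Z_0$ therefore
extends uniquely to $Q'$. This lifts $m$ to a map $Q'\to\tau_{\ge2}Z_0$ which is null on
$\partial Q$. Let $Q$ be its fiber. It maps to $Z$ and receives a map from $\partial Q$. The
sections of the $Q_i$ give a map $\Gamma\to\partial Q$, which proves (2).

The map $Q\to\Lambda$ is a composite of torsors under the connected groups
$\Omega\tau_{\ge2}Z_0$ and $G$. Each $\Lambda_\sigma\to\Lambda_\tau$ is a $p$-equivalence by
Lemma \ref{lem:interval}. So (1) follows from Lemma \ref{lem:torsor}.

Over $o$ all choices are tautological, and $Q_o=X'\times T^\circ$ with
$X'=\fib(G\to\tau_{\ge2}Z_0)$. As $E_0$ is $2$-connective and $p$ is invertible on the cofiber
of $E_0\to\widehat E_0$, it is invertible on $\tau_{\le1}\widehat E_0$. So
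$E_0\to\tau_{\ge2}\widehat E_0$ is an equivalence modulo $p$. On stalks, $X\to X'$ is thus a map
of fibrations over a simply connected base which is an $\Fp$-homology isomorphism on fibers.
This proves (3).
\end{proof}

\begin{prop}\label{prop:extra}
Let $\Phi=\fib(L_pX\to Z)$. The group $\pi_2(\Phi(T^\circ))$ surjects onto $\Fp$.
\end{prop}
\begin{proof}
Both $\Gamma$ and $Q$ are colimits over $\cF$, so they map compatibly to the constant sheaf
$|\cF|=S^3$. Let $\widetilde\Gamma$ and $\widetilde Q$ be the homotopy fibers over $o$. Then
$\widetilde Q$ is the colimit of the $Q_\sigma$ over the $\infty$-category
$\cF\times_{|\cF|}\{o\}$, which is weakly contractible. By Lemma \ref{lem:family}(1), the
functor $L_p$ inverts all arrows of this diagram. Hence $Q_o\to\widetilde Q$ is a
$p$-equivalence.

The composite $Q_o\to X'\to L_pX'=L_pX$ therefore extends to $\widetilde Q$. As $Z$ is
$p$-complete, this extension is a map over $Z$. As $Y$ is $p$-complete, the nullhomotopy of
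$\xi$ on $X$ extends to $L_pX$. We obtain a commutative diagram of cospans
\[
\begin{tikzcd}
\Gamma_o\arrow[r]\arrow[d]&\Gamma\arrow[d]&\widetilde\Gamma\arrow[l]\arrow[d]\\
{*}\arrow[r]\arrow[d]&Z\arrow[d,"\xi"]&L_pX\arrow[l]\arrow[d]\\
{*}\arrow[r]&Y&{*}.\arrow[l]
\end{tikzcd}
\]
Taking pullbacks of the rows gives maps $T^\circ\times\Omega S^3\to\Phi\to\Omega Y$. By Lemma
\ref{lem:family}(3), the first sends the constant loop to the base point. Evaluating at the
point $\gamma_o\in\rho(T^\circ)$ gives
\begin{equation}\label{eq:composite}
\Omega S^3\longrightarrow\Phi(T^\circ)\longrightarrow K(\Fp,2).
\end{equation}

To identify this composite, note that $\rho(\widetilde\Gamma)$ is the fiber of
$\rho(\Gamma)\to S^3$, because $\rho$ preserves colimits. So the section $\gamma$ defines a map
from the cospan $*\to S^3\leftarrow*$ to the realization of the top row. By adjunction,
\eqref{eq:composite} is the map on pullbacks induced by a map of cospans
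\[
(*\to S^3\leftarrow*)\longrightarrow(*\to K(\Fp,3)\leftarrow*),
\]
whose middle component is the essential map of Proposition \ref{prop:class}. Thus
\eqref{eq:composite} is surjective on $\pi_2$.
\end{proof}

\begin{thm}\label{thm:main}
For every prime $p$, the map $\Omega_pX\to\Omega_pL_pX$ is not an equivalence. Consequently,
\eqref{square} is not cartesian for any nonempty $P$.
\end{thm}
\begin{proof}
Otherwise \eqref{eq:modp} would show that $\Omega_pL_pX\to\Omega_pZ$ is an equivalence, and so
$\Omega_p\Phi=*$. Multiplication by $p$ would then be surjective on $\pi_2(\Phi(T^\circ))$,
contradicting Proposition \ref{prop:extra}. The last claim follows from Lemma \ref{lem:test}.
\end{proof}

\appendix

\section{Construction of the Cycles}\label{sec:cycles}

\begin{proof}[Proof of Proposition \ref{prop:cycles}]
\emph{The fields and points.}
Put $n=4r$. Choose elliptic curves $\mathsf E_l\colon w_l^2=f_l(u_l)$ over $\Q$, for
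$1\le l\le n$, without complex multiplication and pairwise non-isogenous over $\CC$. Split the
indices into four blocks of size $r$. Let $A_i$ be the product of the curves in block $i$, and
put $A=\prod_iA_i$ and $T_i=(A_i)_{k_0}$.

Choose complex numbers $b_{l,j}$, for $1\le l\le n$ and $j\in\N$, which are algebraically
independent over $\Q$. Let $k_{i,j}$ be obtained from $\CC(A_i)$ by adjoining the variables
$t_l$ for $l$ outside block $i$. It becomes a finite extension of $k_0$ by setting
$t_l=u_l+b_{l,j}$ for $l$ in block $i$. Let $e_{i,j}$ be the generic point of $A_i$. Then
$k_{0,\mathbf j}=\CC(A)$. Chow groups are invariant under purely transcendental extensions, so
$\CH^r(T_{k_{i,j}})=\CH^r(A_{\CC(A_i)})$.

\emph{The homomorphisms.}
Let $V_i$ be the tensor product of the groups $H^1(\mathsf E_l(\CC);\Z)$ over block $i$. It is
a direct summand of both $H^r(A_i)$ and $H^r(A)$. The Hodge group of $A$ is $\mathrm{SL}_2^n$
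\cite{Imai}. Hence $V_i\otimes\Q$ is an irreducible Hodge structure which occurs exactly once in
$H^r(A;\Q)$.

Spread out $c\in\CH^r(A_{\CC(A_i)})$ to a cycle on $A_i\times A$. It induces a morphism of
Hodge structures $V_i\to H^r(A;\Z)$, which must be an integer multiple of the inclusion. Call
this integer $\mu_{i,j}(c)$. It is independent of the spreading out: a cycle supported over a
divisor of $A_i$ kills $H^{r,0}(A_i)$, and hence kills $V_i$. In the same way, a zero-cycle $c$
on $A_{\CC(A)}$ acts on $\bigotimes_iV_i\subset H^n(A;\Z)$ by an integer
$\mu_{0,\mathbf j}(c)$. Property (1) holds because $e_{i,j}$ spreads out to the diagonal.
Property (2) follows from the K\"unneth formula.

\emph{Supports.}
Let $D\subsetneq T$ be closed. It is defined over $L(t)=L(t_1,\dots,t_n)$ for some finitely
generated subfield $L\subset\CC$. Choose $J$ such that the $b_{l,j}$ with $j\ge J$ are
algebraically independent over $L$. Let $j_1,\dots,j_4\ge J$. Write $K=k_{0,\mathbf j}=\CC(A)$,
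and $b_l=b_{l,j_i}$ for $l$ in block $i$. We claim that $\mu_{0,\mathbf j}(c)=0$ for every
zero-cycle $c$ supported on $D_K$.

Let $\omega_l=du_l/w_l$ and $\omega=\omega_1\wedge\dots\wedge\omega_n$. Pulling back $\omega$ to
the points of $c$ and taking traces gives Mumford's form $c^*\omega\in\Omega^n_{K/L}$. Traces of
regular forms under proper generically finite maps of smooth varieties are regular
(cf.\ \cite{Mum}). Spreading out $c$ over a finitely generated subfield of $\CC$, we see that
$c^*\omega$ is regular on $A_\CC$. Therefore
\[
c^*\omega=\sum_{S\subset\{1,\dots,n\}}\omega_S\wedge\beta_S,\qquad
\beta_S\in\Omega^{n-|S|}_{\CC/L},
\]
where $\omega_S$ is the product of the $\omega_l$ with $l\in S$. For the full set $S$, the
coefficient $\beta_S$ is the scalar by which $c^*$ acts on $H^{n,0}(A)$. By Poincar\'e duality
it equals $\mu_{0,\mathbf j}(c)$.

Since $D$ has dimension less than $n$ over $L(t)$, the image of $c^*\omega$ in
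$\Omega^n_{K/L(t)}$ vanishes. Now $\Omega^1_{K/L(t)}=K\otimes_\CC\Omega^1_{\CC/L}$, and
$\omega_l$ maps to $-db_l/w_l$. The functions $\prod_{l\in S}w_l^{-1}$ are linearly independent
over $\CC$. It follows that
\[
\mu_{0,\mathbf j}(c)\,db_1\wedge\dots\wedge db_n=0\quad\text{in }\Omega^n_{\CC/L}.
\]
The $b_l$ are algebraically independent over $L$, so the claim follows.

Finally, let $j\ge J$ and let $c\in\CH^r(T_{k_{i,j}})$ be supported on $D$. Its product with
the three classes $\mathrm{pr}_{i'}^*e_{i',J}$, for $i'\ne i$, is a zero-cycle supported on $D$.
By (1), (2) and the claim, $\mu_{i,j}(c)=0$. Together with the localization sequence for Chow
groups, this proves (3).
\end{proof}

\end{document}
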